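\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}{\Omega}
\newcommand{\bset}{{\partial\Omega}}
\newcommand{\R}{{\bf R}}
\newcommand{\ov}{\overline}
\newcommand{\cy}{\mathcal{C}}
\newcommand{\sw}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\title[Cancellation for Green's functions]
{A Short Proof of the Cancellation Property for the Dirichlet and Neumann Green's Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of Hoff's cancellation theorem for derivatives of the Green's functions of the Laplacian on a bounded domain in $\R^n$, $n\ge3$. Rellich's identity shows that the quantity to be estimated is the kernel of an operator obeying the same energy bound as the Green's operator. Pointwise bounds for both kernels then follow from $L^2$ regularity and duality, by one argument for the two boundary conditions.

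\section{Introduction}

Let $G$ be the Dirichlet or the Neumann Green's function for the Laplacian on a sufficiently regular bounded domain $\set\subset\R^n$, $n\ge3$. Like the Newtonian potential, it satisfies
\begin{equation}\label{1.1}
|D_x^\alpha D_y^\beta G(x,y)|\le C|x-y|^{2-n-|\alpha|-|\beta|},
\end{equation}
so that each derivative costs a factor $|x-y|^{-1}$. Hoff \cite[Theorem 5.1]{hoff} discovered that the derivative
\[
L_\sigma=\sigma(x)\cdot\nabla_x+\sigma(y)\cdot\nabla_y
\]
costs nothing when $\sigma$ is a Lipschitz vector field tangent to $\bset$:
\begin{equation}\label{1.2}
|L_\sigma D_x^\alpha D_y^\beta G(x,y)|\le C|x-y|^{2-n-|\alpha|-|\beta|},
\end{equation}
uniformly up to the boundary. He also gave versions for H\"older fields and for constant vectors, and an application to compressible flow. We prove all three parts of his theorem, with the same hypotheses, the same range of derivatives and the same dependence of the constants.

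The idea is easiest to see in the Dirichlet case. Let $T$ and $S$ be the operators with kernels $G$ and $L_\sigma G$. One application of the divergence theorem shows that $u=Tf$ and $w=Sf$ are the solutions, with zero boundary values, of the triangular system
\begin{equation}\label{1.3}
\Delta u=f,\qquad \Delta w=\dv(A\nabla u),
\end{equation}
where
\begin{equation}\label{1.4}
A=D\sigma+(D\sigma)^{tr}-(\dv\sigma)I.
\end{equation}
The second equation says that $w$ is as good as $u$, both in the energy norm and locally in higher norms. The usual duality proof of \eqref{1.1} needs only these two kinds of estimates and the symmetry of $T$. It therefore applies to the pair $(T,S)$, and then it yields \eqref{1.2}.

The proof in \cite{hoff} compares $G$ with the Green's function of a tangent half-space. It commutes $L_\sigma$ through the resulting singular boundary integrals and closes with an absorption argument. This is done separately for the two boundary conditions, after a similar analysis has established \eqref{1.1}. The present proof has no half-space approximation and no singular integrals. It takes from elliptic theory only the standard facts listed in Section~2, and it uses none of the estimates in \cite{hoff}. In particular \eqref{1.1} is proved here as well.

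Section 3 contains the derivation of \eqref{1.3} and of its Neumann analogue. The pointwise bounds for the two kernels are obtained in Section 4, and Hoff's theorem is stated and deduced from them in Section 5. The routine localization of the $L^2$ regularity estimate is written out in the Appendix.

The ingredients have a long history. The identity in Section 3 is the bilinear form of Rellich's identity \cite{rellich}. For the Dirichlet Green's function it amounts to the interior form of Hadamard's variational formula; see Garabedian \cite{garabedian} and Gustafsson and Sebbar \cite[Theorem 3.1]{gs}. The passage from energy and local estimates to kernel bounds by duality is a known method, used for example by Hofmann and Kim \cite{hk} and Choi and Kim \cite{ck}. Applying scaled $L^2$ estimates in one variable at a time, and freezing $\sigma$ at one of the two points, are both devices found in \cite{hoff}. In the plane, cancellation estimates were obtained by conformal mapping in \cite{fll,fjl}. Closest to our approach is the recent work of Fan, Jiang, Li and L\"u \cite[Lemma 2.4]{fjll}. They derive a weak equation with the same matrix $A$ for a transport commutator of the planar Neumann problem, and use it to prove Lebesgue norm bounds without recourse to the Green's function. Our contribution is to show that such an equation also gives Hoff's pointwise theorem in full.

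\section{Preliminaries}

The domain is as in \cite{hoff}. We set $k_0=\lfloor n/2\rfloor+1$ and fix $k=k_0+k_1$, where $k_1\ge1$ is an integer.

\begin{definition}
The set $\set\subset\R^n$, $n\ge3$, is bounded, open, connected and of class $C^{k+1}$ in the following sense. There are $R_0,M>0$ such that each $z\in\bset$ is the origin of Cartesian coordinates $x=(\tilde x,x_n)$ in which
\[
\set\cap\cy^z_{R_0}=\{x\in\cy^z_{R_0}:x_n<\psi(\tilde x)\},
\qquad \cy^z_R\equiv\{|\tilde x|<R,\ |x_n|<R\}.
\]
Here $\psi=\psi^z$ is $C^{k+1}$, its derivatives up to order $k+1$ are bounded by $M$, $\nabla\psi(0)=0$ and $|\psi(\tilde x)|\le|\tilde x|/2$. We write $\sw^z_R=\set\cap\cy^z_R$ for $R\le R_0$, and $\nu$ for the unit outer normal on $\bset$.
\end{definition}

Constants $C$ depend only on $n$, $k$, $R_0$, $M$ and $\diam\set$. Integrals and norms are over $\set$ unless another set is shown. The two boundary conditions are encoded in a space $V$ and a functional $m$:
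\[
\begin{array}{lll}
\text{Dirichlet:}& V=H^1_0(\set),& m(f)=0;\\[2pt]
\text{Neumann:}& V=H^1(\set),& m(f)=|\set|^{-1}\int f.
\end{array}
\]
For a vector field $F$ and a function $f$ in $L^2$, we say that $w$ \emph{solves} $\Delta w=\dv F+f$ if $w\in V$ and
\begin{equation}\label{2.1}
\int\big[(\nabla w-F)\cdot\nabla\varphi+f\varphi\big]=0
\quad\text{for all }\varphi\in V.
\end{equation}
The boundary condition is thus part of the equation. We need three standard facts.

\smallskip
\noindent\emph{The energy estimate.} Let $p=2n/(n-2)$ and $p'=2n/(n+2)$. The Sobolev--Poincar\'e inequality states that
\begin{equation}\label{2.2}
|w-m(w)|_{L^p}\le C|\nabla w|_{L^2},\qquad w\in V;
\end{equation}
see \cite[Theorem 4.12]{adams}, and \cite{bc,ruiz} for the dependence of the constant. By the Riesz representation theorem, \eqref{2.1} is therefore solvable exactly when $m(f)=0$. The solution is unique, up to an additive constant in the Neumann case, and
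\begin{equation}\label{2.3}
|\nabla w|_{L^2}\le |F|_{L^2}+C|f|_{L^{p'}}.
\end{equation}

\smallskip
\noindent\emph{Global regularity.} If $1\le j\le k$, $F\in H^j$ and $f\in H^{j-1}$, then a solution of \eqref{2.1} belongs to $H^{j+1}$ and
\begin{equation}\label{2.4}
|\nabla w|_{H^j}\le C\big(|F|_{H^j}+|f|_{H^{j-1}}\big).
\end{equation}
See \cite[Theorems 4.16 and 4.18]{mclean}. The Neumann datum here is $F\cdot\nu\in H^{j-1/2}(\bset)$, and the customary $H^1$ norm of $w-m(w)$ on the right has been removed by \eqref{2.2} and \eqref{2.3}.

\smallskip
\noindent\emph{The Sobolev imbedding at scale $r$.} For $a\in\set$ and $0<r\le\diam\set$, let $\set_r(a)=\set\cap B_r(a)$ and
\[
\|w\|_{j,r}=\sum_{|\gamma|\le j}r^{|\gamma|-n/2}|D^\gamma w|_{L^2(\set_r(a))},
\]
the center $a$ being understood. Then
\begin{equation}\label{2.5}
|D^\gamma w(a)|\le Cr^{-|\gamma|}\|w\|_{k_0+|\gamma|,r}.
\end{equation}
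Indeed, $\set_r(a)$ contains a cone with vertex $a$, fixed aperture and height $r/C$. So \eqref{2.5} follows by dilation from the imbedding of $H^{k_0}$ into the bounded continuous functions on a fixed cone \cite[Theorem 4.12]{adams}.

\section{The Green's Operator and Its Variation}

For $f\in C_c^\infty(\set)$ let $u=Tf$ be the solution of
\begin{equation}\label{3.1}
\Delta u=f-m(f),\qquad m(u)=0.
\end{equation}
The operator $T$ is symmetric, since $\int g\,Tf=-\int\nabla Tf\cdot\nabla Tg$. The Green's function $G$ is its kernel:
\[
Tf(y)=\int G(x,y)f(x)\,dx,\qquad G(x,y)=G(y,x).
\]
This is the function $G_D$ or $G_N$ of \cite{hoff}, the latter being normalized to have mean zero. Off the diagonal of $\set\times\set$, the distributions $\Delta_xG$ and $\Delta_yG$ are constant by \eqref{3.1} and symmetry. Hence $G$ is $C^\infty$ there, by Weyl's lemma in $2n$ variables. We need nothing else about $G$.

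In this section and the next we fix a vector field $\sigma$ such that
\begin{equation}\label{3.2}
\sigma\in C^k(\ov\set),\qquad |\sigma|_{C^k}\le1,\qquad
\sigma\cdot\nu=0\ \text{on }\bset,
\end{equation}
and we put $K=L_\sigma G$. With $A$ as in \eqref{1.4} and $u=Tf$, we \emph{define} $w=Sf$ to be the solution of
\begin{equation}\label{3.3}
\Delta w=\dv F,\qquad F=A\nabla u-m(f)\sigma,\qquad m(w)=m(\sigma\cdot\nabla u).
\end{equation}
Since $A\in C^{k-1}(\ov\set)$, \eqref{2.4} gives $Tf\in H^{k+1}\subset C^2(\ov\set)$ and $Sf\in H^k$. The next theorem identifies $K$ as the kernel of $S$, and is the source of the cancellation.

\begin{theorem}\label{t3}
Let $f,g\in C_c^\infty(\set)$.

\smallskip
\noindent{\rm (a)} We have
\begin{equation}\label{3.4}
\int g\,Sf=\int\big(g\,\sigma\cdot\nabla Tf+f\,\sigma\cdot\nabla Tg\big).
\end{equation}
In particular $S$ is symmetric, and $Sf(y)=\int K(x,y)f(x)\,dx$ for $y$ outside the support of $f$.

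\smallskip
\noindent{\rm (b)} $|Tf|_{L^p}+|Sf|_{L^p}\le C|f|_{L^{p'}}$.
\end{theorem}

\begin{proof}
Let $u=Tf$, $v=Tg$ and $w=Sf$. By the product rule,
\begin{multline*}
\dv\big[(\sigma\cdot\nabla u)\nabla v+(\sigma\cdot\nabla v)\nabla u
-(\nabla u\cdot\nabla v)\sigma\big]\\
=(\sigma\cdot\nabla u)\Delta v+(\sigma\cdot\nabla v)\Delta u+A\nabla u\cdot\nabla v.
\end{multline*}
The field in brackets has zero normal component on $\bset$. Indeed $\sigma\cdot\nu=0$ there, while $\sigma\cdot\nabla u=\sigma\cdot\nabla v=0$ in the Dirichlet case and $\nu\cdot\nabla u=\nu\cdot\nabla v=0$ in the Neumann case. Integrating and using \eqref{3.1}, we get
\[
\int\big(g\,\sigma\cdot\nabla u+f\,\sigma\cdot\nabla v\big)
=-\int F\cdot\nabla v+m(g)\int\sigma\cdot\nabla u.
\]
Testing the equation for $w$ with $v$, and the equation for $v$ with $w$, gives
\[
-\int F\cdot\nabla v=-\int\nabla w\cdot\nabla v=\int gw-m(g)\int w.
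\]
The two terms containing $m(g)$ cancel by the choice of $m(w)$, and \eqref{3.4} follows. When $f$ and $g$ have disjoint supports, the right side of \eqref{3.4} equals $\iint K(x,y)f(x)g(y)\,dx\,dy$. This proves (a).

For (b), two applications of \eqref{2.3} give $|\nabla u|_{L^2}\le C|f|_{L^{p'}}$ and
\[
|\nabla w|_{L^2}+|m(w)|\le C\big(|\nabla u|_{L^2}+|m(f)|\big)\le C|f|_{L^{p'}}.
\]
Now apply \eqref{2.2}.
\end{proof}

For example, if $\set$ is a ball and $\sigma$ generates rotations about its center, then $A=0$ and $\int\sigma\cdot\nabla\varphi=0$ for all $\varphi\in H^1$. Thus $S=0$ and $K=0$, which is the exact cancellation noted in \cite[Section 1]{hoff}.

\section{Pointwise Bounds}

We now estimate $G$ and $K$ together.

\begin{theorem}\label{t4}
Let $\sigma$ satisfy \eqref{3.2}. For distinct $x,y\in\set$,
\begin{align}
|D_x^\alpha D_y^\beta G(x,y)|&\le C|x-y|^{2-n-|\alpha|-|\beta|},
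&&|\alpha|,|\beta|\le k_1+1,\label{4.1}\\
|D_x^\alpha D_y^\beta K(x,y)|&\le C|x-y|^{2-n-|\alpha|-|\beta|},
&&|\alpha|,|\beta|\le k_1.\label{4.2}
\end{align}
\end{theorem}

\begin{proof}
To prove \eqref{4.1} take $U=T$, $H=G$ and $\ell=k_1+1$. To prove \eqref{4.2} take the pairs $U=(T,S)$ and $H=(G,K)$, and $\ell=k_1$. In both cases $U$ is symmetric and has kernel $H$ off the diagonal, by Theorem~\ref{t3}.

We use the following local form of \eqref{2.4}, which is Lemma~\ref{l6}. If $w$ solves \eqref{2.1} with $F\in H^j$, $1\le j\le k$, and $f$ equals a constant $c$ on $\set_r(a)$, then
\begin{equation}\label{4.3}
\|w\|_{j+1,\theta r}\le C\big(\|w\|_{0,r}+r\|F\|_{j,r}+r^2|c|\big),
\qquad\theta=2^{-k-1}.
\end{equation}

\medskip
\noindent{\bf Step 1: A bound away from the source.}
We claim that if $f\in C_c^\infty(\set)$ vanishes on $\set_r(a)$, then for $|\gamma|\le\ell$,
\begin{equation}\label{4.4}
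|D^\gamma Uf(a)|\le Cr^{-|\gamma|}\big(r^{-n/2}|Uf|_{L^2(\set_r(a))}+|m(f)|\big).
\end{equation}
Applying \eqref{4.3} to \eqref{3.1} with $j=k$, we obtain
\[
\|Tf\|_{k+1,\theta r}\le C\big(\|Tf\|_{0,r}+|m(f)|\big).
\]
The right side then also bounds $r\|F\|_{k-1,\theta r}$, where $F$ is the field in \eqref{3.3}. Applying \eqref{4.3} to \eqref{3.3} with $j=k-1$ and radius $\theta r$, we therefore obtain
\[
\|Sf\|_{k,\theta^2r}\le C\big(\|Sf\|_{0,r}+\|Tf\|_{0,r}+|m(f)|\big).
\]
These two bounds and \eqref{2.5} give \eqref{4.4}.

\medskip
\noindent{\bf Step 2: Derivatives in $x$.}
Let $|\alpha|,|\beta|\le\ell$, $r=|x-y|/3$ and $g\in C_c^\infty(\set_r(y))$. For every $a\in\set_r(x)$ the function $g$ vanishes on $\set_r(a)$. By H\"older's inequality and Theorem \ref{t3}(b),
\[
|Ug|_{L^2(\set_r(a))}\le Cr|Ug|_{L^p}\le Cr|g|_{L^{p'}}\le Cr^2|g|_{L^2}.
\]
Also $|m(g)|\le Cr^{n/2}|g|_{L^2}\le Cr^{2-n/2}|g|_{L^2}$. Hence \eqref{4.4} gives
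\begin{equation}\label{4.5}
\sup_{\set_r(x)}|D^\alpha Ug|\le Cr^{2-n/2-|\alpha|}|g|_{L^2}.
\end{equation}

\medskip
\noindent{\bf Step 3: Derivatives in $y$.}
Let $f\in C_c^\infty(\set_r(x))$ with $|f|_{L^1}=1$. By symmetry and \eqref{4.5},
\[
\Big|\int g\,U(D^\alpha f)\Big|=\Big|\int f\,D^\alpha Ug\Big|
\le Cr^{2-n/2-|\alpha|}|g|_{L^2}.
\]
Since $g$ is arbitrary, $|U(D^\alpha f)|_{L^2(\set_r(y))}\le Cr^{2-n/2-|\alpha|}$. Moreover $m(D^\alpha f)=0$ unless $\alpha=0$, so that $|m(D^\alpha f)|\le|\set|^{-1}\le Cr^{2-n-|\alpha|}$. We apply \eqref{4.4} to $D^\alpha f$ with $a=y$ and find that
\[
\Big|\int (D_x^\alpha D_y^\beta H)(\xi,y)f(\xi)\,d\xi\Big|
=|D^\beta U(D^\alpha f)(y)|\le Cr^{2-n-|\alpha|-|\beta|}.
\]
Letting $f$ tend to the Dirac mass at $x$ completes the proof.
\end{proof}

\begin{corollary}\label{c4}
For $|\alpha|,|\beta|\le k_1$ the derivatives $D_x^\alpha D_y^\beta G$ extend continuously to pairs of distinct points $x,y\in\ov\set$ and satisfy \eqref{4.1} there. If $\sigma$ satisfies \eqref{3.2} and $|\alpha|,|\beta|\le k_1-1$, then at all such pairs
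\begin{equation}\label{4.6}
|L_\sigma D_x^\alpha D_y^\beta G(x,y)|\le C|x-y|^{2-n-|\alpha|-|\beta|}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{4.1} these derivatives have bounded gradients away from the diagonal. Since $\set$ is a Lipschitz domain, they are Lipschitz near each off-diagonal point of $\ov\set\times\ov\set$, and so they extend.

By the Leibniz rule, $D_x^\alpha D_y^\beta K-L_\sigma D_x^\alpha D_y^\beta G$ is a sum of terms in which at least one derivative falls on $\sigma$. Each is a bounded function times some $D_x^{\alpha'}D_y^{\beta'}G$ with $|\alpha'|\le|\alpha|$ and $|\beta'|\le|\beta|$. As $\set$ is bounded, \eqref{4.1} and \eqref{4.2} give \eqref{4.6} for $x,y\in\set$, and continuity gives it on $\ov\set$.
\end{proof}

\section{The Cancellation Property}

It remains to choose $\sigma$. Fix $z\in\bset$ and let $e_1,\dots,e_n$ be the coordinate vectors in Definition 2.1. For $x\in\cy^z_{R_0}$ and $i<n$ define
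\[
\tau_i(x)=e_i+\psi_{x_i}(\tilde x)e_n,\qquad
N(x)=(-\nabla\psi(\tilde x),1),\qquad
\rho(x)=\psi(\tilde x)-x_n.
\]
Then $x^*=x+\rho(x)e_n$ lies on $\bset$. The vectors $\tau_i(x)$ are tangent to $\bset$ at $x^*$, and $N(x)$ is normal there.

Part (c) below refers to $\nu(x)$ at points which need not lie on $\bset$. This may be read either as the normal at a boundary point nearest to $x$, or as the value of a fixed Lipschitz extension of $\nu$, whose Lipschitz constant then enters $C$. A nearest boundary point is within $2\rho(x)$ of $x^*$, so under either reading
\begin{equation}\label{5.1}
|\nu(x)-\nu(x^*)|\le C\rho(x).
\end{equation}

\begin{theorem}[Hoff]\label{t5}
Let $\set$ be as in Definition {\rm 2.1}, with $k=k_0+k_1$ and $k_1\ge1$, and let $G$ be its Dirichlet or Neumann Green's function. Let $z\in\bset$, $0<R\le R_0/2$ and $|\alpha|,|\beta|\le k_1-1$. Then the following hold for distinct $x,y\in\ov{\sw^z_R}$.

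\smallskip
\noindent{\rm (a)} For $i=1,\dots,n-1$,
\[
|L_{\tau_i}D_x^\alpha D_y^\beta G(x,y)|\le C|x-y|^{2-n-|\alpha|-|\beta|}.
\]

\noindent{\rm (b)} If $s\in(0,1]$ and $\sigma\in C^{0,s}(\ov{\sw^z_R})$ satisfies $\sigma\perp\nu$ on $\bset\cap\ov{\sw^z_R}$, then
\[
|L_\sigma D_x^\alpha D_y^\beta G(x,y)|
\le C|\sigma|_{C^{0,s}(\sw^z_R)}|x-y|^{2-n-|\alpha|-|\beta|+(s-1)}.
\]

\noindent{\rm (c)} If $q\in\R^n$ satisfies $q\perp\nu(x)$ or $q\perp\nu(y)$, then
\[
|q\cdot(\nabla_x+\nabla_y)D_x^\alpha D_y^\beta G(x,y)|
\le C|q|\,|x-y|^{2-n-|\alpha|-|\beta|}.
\]
\end{theorem}

\begin{proof}
Write
\[
\delta=|x-y|,\qquad E=\delta^{2-n-|\alpha|-|\beta|},\qquad
Z=(\nabla_x+\nabla_y)D_x^\alpha D_y^\beta G(x,y).
\]

\medskip
\noindent{\bf Step 1: Proof of (a).}
Choose a cutoff $\zeta\in C_c^\infty(\cy^z_{R_0})$ equal to one on $\ov{\cy^z_{R_0/2}}$, with $|\zeta|_{C^k}\le C$. The $n$ fields
\begin{equation}\label{5.2}
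\zeta\tau_1,\ \dots,\ \zeta\tau_{n-1},\ \zeta\rho e_n
\end{equation}
have norms at most $C$ in $C^k(\R^n)$. They are tangent to $\bset$, the last because it vanishes there. Hence \eqref{4.6} holds for each of them, and the first $n-1$ give (a).

\medskip
\noindent{\bf Step 2: A bound in every direction.}
By Corollary \ref{c4}, both gradients in the definition of $Z$ are bounded by $CE/\delta$. Thus $\delta|Z|\le CE$, and for any vector field $\sigma$,
\begin{equation}\label{5.3}
|L_\sigma D_x^\alpha D_y^\beta G(x,y)-\sigma(x)\cdot Z|
\le CE\,\frac{|\sigma(x)-\sigma(y)|}{\delta}.
\end{equation}
Applying this to the fields \eqref{5.2}, we obtain
\[
\sum_{i<n}|\tau_i(x)\cdot Z|+(\rho(x)+\delta)|e_n\cdot Z|\le CE.
\]
Every $q\in\R^n$ can be written $q=\sum_{i<n}q_i\tau_i(x)+(q\cdot N(x))e_n$. Therefore
\begin{equation}\label{5.4}
|q\cdot Z|\le CE\Big(|q|+\frac{|q\cdot N(x)|}{\rho(x)+\delta}\Big).
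\end{equation}

\medskip
\noindent{\bf Step 3: Proofs of (b) and (c).}
In (b) we may assume that $|\sigma|_{C^{0,s}(\sw^z_R)}=1$. Since $x^*\in\bset\cap\ov{\sw^z_R}$,
\[
|\sigma(x)\cdot N(x)|=|(\sigma(x)-\sigma(x^*))\cdot N(x)|\le C\rho(x)^s.
\]
Now $\rho(x)^s/(\rho(x)+\delta)\le\delta^{s-1}$ and $1\le C\delta^{s-1}$. So \eqref{5.4} with $q=\sigma(x)$ gives $|\sigma(x)\cdot Z|\le CE\delta^{s-1}$, and (b) follows from \eqref{5.3}.

If $q\perp\nu(x)$, then $|q\cdot N(x)|\le C|q|\rho(x)$ by \eqref{5.1}, and \eqref{5.4} gives (c). The case $q\perp\nu(y)$ follows from the symmetry of $G$.
\end{proof}

\section{Appendix: The Local Estimate}

Here we derive \eqref{4.3} from \eqref{2.4}. Since \eqref{2.1} allows data in divergence form, an ordinary cutoff function serves for both boundary conditions, whether or not $B_r(a)$ meets $\bset$.

\begin{lemma}\label{l6}
Let $a\in\set$, $0<r\le\diam\set$ and $1\le j\le k$. Suppose that $w$ solves \eqref{2.1}, where $F\in H^j$ and where $f\in L^2$ equals a constant $c$ on $\set_r(a)$. Then \eqref{4.3} holds.
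\end{lemma}

\begin{proof}
We show that if $0\le i\le j$ and $w\in H^i(\set_r(a))$, then $w\in H^{i+1}(\set_{r/2}(a))$ and
\begin{equation}\label{6.1}
\|w\|_{i+1,r/2}\le CQ_i,\qquad Q_i\equiv\|w\|_{i,r}+r\|F\|_{i,r}+r^2|c|.
\end{equation}
The lemma follows by applying this for $i=0,\dots,j$ with $2^{-i}r$ in place of $r$.

Take $\chi\in C_c^\infty(B_r(a))$ with $\chi=1$ on $B_{r/2}(a)$ and $|D^\gamma\chi|\le Cr^{-|\gamma|}$ for $|\gamma|\le k+1$. For $i=0$, put $\varphi=\chi^2w$ in \eqref{2.1}. Young's inequality gives
\[
\int\chi^2|\nabla w|^2\le C\int_{\set_r(a)}\big(r^{-2}w^2+|F|^2+r^2c^2\big),
\]
which implies \eqref{6.1}.

For $i\ge1$, replace $\varphi$ by $\chi\varphi$ in \eqref{2.1}. This shows that $\chi w$ solves $\Delta(\chi w)=\dv F'+f'$, where
\[
F'=\chi F+w\nabla\chi,\qquad f'=\chi c+(\nabla w-F)\cdot\nabla\chi.
\]
By \eqref{2.4}, the Leibniz rule and the bound $r\le\diam\set$,
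\[
|\nabla(\chi w)|_{H^i}\le C\big(|F'|_{H^i}+|f'|_{H^{i-1}}\big)\le Cr^{n/2-i-1}Q_i.
\]
This bounds the derivatives of order $i+1$ in \eqref{6.1}, and those of lower order already appear in $Q_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} R. A. Adams and J. J. F. Fournier, \emph{Sobolev spaces}, 2nd ed., Academic Press, 2003.

\bibitem{bc} A. Boulkhemair and A. Chakib, \emph{On the uniform Poincar\'e inequality}, Comm. Partial Differential Equations \textbf{32} (2007), 1439--1447.

\bibitem{ck} J. Choi and S. Kim, \emph{Neumann functions for second order elliptic systems with measurable coefficients}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6283--6307.

\bibitem{fjl} X. Fan, S. Jiang and J. Li, \emph{The compressible Navier--Stokes equations on the multi-connected domains}, arXiv:2407.01901.

\bibitem{fjll} X. Fan, S. Jiang, J. Li and B. L\"u, \emph{Global dynamics of large smooth solutions to the two-dimensional compressible Navier--Stokes system with Navier-slip boundary conditions}, arXiv:2611.20264.

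\bibitem{fll} X. Fan, J. Li and J. Li, \emph{Global existence of strong and weak solutions to 2D compressible Navier--Stokes system in bounded domains with large data and vacuum}, arXiv:2102.09229.

\bibitem{garabedian} P. R. Garabedian, \emph{Partial differential equations}, Wiley, 1964.

\bibitem{gs} B. Gustafsson and A. Sebbar, \emph{Hadamard's variational formula and the energy-momentum tensor}, arXiv:2006.10360.

\bibitem{hoff} D. Hoff, \emph{Cancellation properties and pointwise bounds for the Green's functions for the Laplace operator}, arXiv preprint, June 2024.

\bibitem{hk} S. Hofmann and S. Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. \textbf{124} (2007), 139--172.

\bibitem{mclean} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem{rellich} F. Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

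\bibitem{ruiz} D. Ruiz, \emph{A note on the uniformity of the constant in the Poincar\'e inequality}, arXiv:1208.6045.

\end{thebibliography}

\end{document}
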